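\documentclass[aps,pra,preprint]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\rmi}{\mathrm{i}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Exact stability threshold for the collective modes of a plasma\\ in a radiation field of arbitrary amplitude}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine above which frequency a radiation field can no longer overcome the Landau damping of a Maxwellian electron-ion plasma. The field is taken in the dipole approximation, the particles obey the linearized Vlasov-Poisson equations, and all photon orders are kept. For $Zm_e/m_i\le10^{-3}$ and $4Zm_e/m_i\le ZT_e/T_i\le1.1$, which includes isothermal hydrogen, the threshold is exactly twice the plasma frequency. If $\omega\ge2\omega_p$, every collective mode is damped, whatever the amplitude, polarization and wave vector. If $\omega_p<\omega<2\omega_p$, every nonzero amplitude makes some plasmons grow. For hotter electrons we bound the threshold from both sides and find its exact limit for heavy ions. In that limit it stays at $2\omega_p$ up to $ZT_e/T_i=3.31\ldots$, and is then fixed by the first zero of the Bessel function $J_0$.
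\end{abstract}

\maketitle

\section{Introduction}

The longitudinal oscillations of a plasma in a strong, uniform, alternating field have been studied since the 1960s. Aliev and Silin \cite{aliev} found their spectrum for a field frequency $\omega$ much larger than the plasma frequency $\omega_p$. Parametric instabilities near and below $\omega_p$ were described in \cite{silin65,dubois,nishikawa}. Silin \cite{silin67,silin72} showed that resonant particles extend the instability beyond the range of the fluid resonances, and the kinetic equations were examined further, by expansions and numerically, in \cite{sanmartin,freidberg}.

Later work has dealt with quantum screening in strong fields \cite{bonitz} and with instabilities of oscillating streams \cite{qin,cruz}. Ribeiro, Santos and Amato \cite{ribeiro} wrote the dielectric function of an irradiated electron gas as a sum over photon numbers. They located the zeros of a truncated sum numerically and gave an approximate Landau term. That term contains contributions of both signs, and the strong-field behavior was left unresolved. We know of no previous proof that the modes are damped at all amplitudes and wave vectors above a definite frequency.

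In this work we give such a proof and show that the frequency obtained is optimal. We keep the coupling between all photon sidebands and let the ions move. With $\omega_s$ the plasma frequency and $v_s=(k_BT_s/m_s)^{1/2}$ the thermal speed of species $s=e,i$, and $Z$ the ion charge number, we put $\omega_p^2=\omega_e^2+\omega_i^2$ and
\begin{equation}
\mu=\frac{\omega_i^2}{\omega_e^2}=\frac{Zm_e}{m_i},\qquad
\tau=\frac{ZT_e}{T_i},\qquad
\nu=\frac{v_i}{v_e}=\sqrt{\frac{\mu}{\tau}} .
\end{equation}
We assume throughout that $0<\mu\le10^{-3}$ and $\nu\le1/2$. The plasma is called \textit{stable} if all modes are damped at every wave vector $\mathbf q\neq0$, and \textit{unstable} if some mode grows. The critical frequency $\omega_c$ is the lowest frequency above which it is stable in every monochromatic field. The results are the following.

(A) The plasma is stable in every continuous field with $\mathbf E(t+\pi/\omega)=-\mathbf E(t)$, in particular in a monochromatic field of any amplitude and polarization, provided that
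\begin{equation}
\omega\ge\max\left\{2\omega_p,\ \omega_e\sqrt{\tau+5/2}+3\omega_i\right\}.
\label{A}
\end{equation}

(B) It is unstable in every nonzero monochromatic field with $\omega_p<\omega<2\omega_p$. For $\tau\le1.1$ the maximum in (\ref{A}) is $2\omega_p$, so that
\begin{equation}
\omega_c=2\omega_p\qquad(\tau\le1.1).
\end{equation}

(C) For all $\tau$ we have $\omega_c\ge\omega_e\sqrt\tau$, so (\ref{A}) is also asymptotically exact as $\tau\to\infty$.

(D) Let $j=2.4048\ldots$ be the first positive zero of $J_0$, and
\begin{equation}
S_*(\omega)=1+\sum_{m\ne0}\frac{J_m^2(j)}{(m\omega/\omega_e)^2-1},\qquad
\tau_*=\frac{4}{1-\sin(2j)/(2j)}=3.31\ldots
\label{Sstar}
\end{equation}
For fixed $\tau<\tau_*$, we have $\omega_c=2\omega_p$ for all sufficiently small $\mu$. For fixed $\tau\ge\tau_*$ and $\mu\to0$, $\omega_c$ tends to the unique root $\omega_*\ge2\omega_e$ of $\omega_*^2=\tau\omega_e^2S_*(\omega_*)$.

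The coupled sideband equations are classical \cite{silin65}. The instabilities in (B) and (C) are of the kinetic type introduced by Silin \cite{silin67}, and we claim no priority for their mechanism. Our contribution is the stability in (A) and (D), together with proofs of instability that meet it at the threshold.

Section II describes the states of the particles in the field, and section III gives the dielectric matrix and the bounds that we need on it. Statement (A) is proved in section IV. Section V obtains (B) and (C) from the Landau term, section VI proves (D), and section VII discusses the scope of the results.

\section{Particle States}

Let $\mathbf E(t)$ be the uniform field inside the plasma, with $\mathbf E(t+\pi/\omega)=-\mathbf E(t)$. The distribution functions obey
\begin{equation}
\partial_tf_s+\mathbf v\cdot\nabla f_s+\frac{e_s}{m_s}(\mathbf E-\nabla\varphi)\cdot\nabla_{\mathbf v}f_s=0,\qquad
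\nabla^2\varphi=-4\pi\sum_se_s\int f_s\,\rmd\mathbf v .
\end{equation}
Let $\boldsymbol\xi_s(t)$ be the periodic solution of $m_s\ddot{\boldsymbol\xi}_s=e_s\mathbf E$ with zero mean. The change of variables $\mathbf r'=\mathbf r-\boldsymbol\xi_s$, $\mathbf v'=\mathbf v-\dot{\boldsymbol\xi}_s$ removes $\mathbf E$ from the equation of species $s$. It is the classical form of the unitary transformation of \cite{henneberger,ribeiro}. A neutral pair of Maxwellians $F_s(\mathbf v')$ is therefore an exact solution.

We add perturbations $\delta f_s(\mathbf v',t)\rme^{\rmi\mathbf q\cdot\mathbf r'}$ and a potential $\varphi(t)\rme^{\rmi\mathbf q\cdot\mathbf r}$. Species $s$ sees the amplitude $\varphi_s=\rme^{\rmi\mathbf q\cdot\boldsymbol\xi_s}\varphi$, and to first order
\begin{equation}
(\partial_t+\rmi\mathbf q\cdot\mathbf v')\,\delta f_s=\rmi\frac{e_s}{m_s}\varphi_s\,\mathbf q\cdot\nabla F_s .
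\label{lin}
\end{equation}
Integrating in time and velocity, we find
\begin{equation}
\frac{4\pi e_s}{q^2}\int\delta f_s\,\rmd\mathbf v'=h_s-K_s*\varphi_s,\qquad
K_s(t)=\omega_s^2\,t\,\rme^{-q^2v_s^2t^2/2},
\end{equation}
where $*$ is the convolution on $[0,t]$ and $h_s$ comes from the free streaming of the initial data. The Poisson equation becomes
\begin{equation}
\varphi_e+K_e*\varphi_e+\rme^{-\rmi\theta}K_i*(\rme^{\rmi\theta}\varphi_e)=h,
\label{volterra}
\end{equation}
with $\theta=\mathbf q\cdot(\boldsymbol\xi_i-\boldsymbol\xi_e)$ and $h=h_e+\rme^{-\rmi\theta}h_i$.

The radiation enters only through $\theta$. Since $\theta(t+\pi/\omega)=-\theta(t)$,
\begin{equation}
\rme^{\rmi\theta(t)}=\sum_nb_n\rme^{-\rmi n\omega t},\qquad b_{-n}^*=(-1)^nb_n .
\label{b}
\end{equation}
For a monochromatic field of any polarization, a choice of time origin gives $\theta=-a\sin\omega t$ with $a\ge0$, and $b_n=J_n(a)$.

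\section{Dielectric Function}

From now on frequencies are measured in units of $\omega_e$, and $k=qv_e/\omega_e$. We write
\begin{equation}
\lambda_m=\Omega+m\omega,\qquad \Lambda=\omega-\Omega=-\lambda_{-1}.
\end{equation}
The transforms $x_m=\int_0^\infty\varphi_e\rme^{\rmi\lambda_mt}\rmd t$ form a vector in $\ell^2(\mathbb Z)$, on which the left side of (\ref{volterra}) acts as the dielectric matrix
\begin{equation}
\epsilon(\Omega)=1+X_e+U^\dagger X_iU,\qquad
X_s=\operatorname{diag}\chi_s(\lambda_m),\qquad U_{mn}=b_{m-n}.
\label{eps}
\end{equation}
Here $U$ is unitary, and
\begin{equation}
\chi_e(\lambda)=\frac1{k^2}W\!\left(\frac\lambda k\right),\quad
\chi_i(\lambda)=\frac\tau{k^2}W\!\left(\frac\lambda{\nu k}\right),\quad
W(z)=\int_0^\infty t\,\rme^{-t^2/2+\rmi zt}\rmd t .
\end{equation}
The function $W$ is entire, and $z^2W(z)\to-1$ as $|z|\to\infty$ with $|\im z|\le|\re z|/2$ \cite{fried}. Hence $\epsilon-1$ is of trace class, and $\det\epsilon$ is entire and has period $\omega$. Its zeros are the collective modes. None has $\im\Omega>\omega_p$, because $|\chi_s(\lambda)|\le\omega_s^2/(\im\lambda)^2$ in the upper half-plane.

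A zero with $\im\Omega>0$ gives an exponentially growing solution, obtained by integrating (\ref{lin}) from $t=-\infty$. If all zeros have $\im\Omega<0$, periodicity and the last bound show that $\epsilon^{-1}$ is analytic and bounded for $\im\Omega\ge-\Gamma$, with some $\Gamma>0$. The Paley-Wiener and Parseval theorems then give $\|\rme^{\Gamma t}\varphi\|_{L^2}\le C\|\rme^{\Gamma t}h\|_{L^2}$. This is exponential Landau damping at the given $\mathbf q$.

For fixed ions, $X_i=0$, the central element of $U\epsilon U^\dagger$ is $1+\sum_mJ_m^2(a)\chi_e(\lambda_m)$. This is the photon sum of \cite{ribeiro}, whose final formulas carry an additional field-dependent exponential. The full determinant, however, is then $\prod_m[1+\chi_e(\lambda_m)]$, which does not depend on the amplitude, in agreement with the harmonic potential theorem \cite{dobson}. The radiation thus affects the modes only through the response of the ions, and the off-diagonal elements must be kept.

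We now derive bounds on the real axis, where $|W|\le1$ and $W(-z)=W(z)^*$. For $z\ge0$ we put $W=R+\rmi I$, $u=z^2$, $g(u)=-uR$ and $\psi(u)=uI$. Then, for $\lambda>0$ and $z=\lambda/qv_s$,
\begin{equation}
\chi_s(\lambda)=\frac{\omega_s^2}{\lambda^2}(-g+\rmi\psi),\quad
I=\sqrt{\frac\pi2}\,z\,\rme^{-u/2},\quad
g=u\,\rme^{-u/2}\sum_{n\ge0}\frac{(u/2)^n}{n!\,(2n-1)} .
\label{series}
\end{equation}
The function $I$ decreases for $z\ge1$, while $\psi$ decreases for $u\ge3$ and is less than $1.46$. The series gives $g\ge-u\rme^{-u/2}>-1$ and the two values $g(6)=1.567\ldots$ and $g(15/2)=1.644\ldots$

Integration by parts gives $zW'=(1-z^2)W-1$. With $w=u(g-1)$, it follows that
\begin{equation}
2u\frac{\rmd g}{\rmd u}=3g-u(g-1),\qquad
2u\frac{\rmd w}{\rmd u}=5w-u(w-3),\qquad z^3R'(z)=w-g .
\end{equation}
Thus $g$ can cross the level $5/3$ only upward for $u<15/2$, and only downward for $u>15/2$. As $g(15/2)<5/3$, it never reaches that level. In particular $w<19/3$ for $u\le19/2$, and beyond this point $w$ can cross $19/3$ only downward. Finally, $w(6)>3$, and $w$ can cross $3$ only upward. We conclude that
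\begin{gather}
|g|\le\tfrac53,\qquad |g+\rmi\psi|\le\tfrac94\qquad(u\ge0),\label{E1}\\
1+\frac3u\le g\le1+\frac{19}{3u},\qquad \frac32\le z^3R'\le\frac{16}3\qquad(u\ge6).\label{E2}
\end{gather}

The same differential equation gives $(R/I)'=-1/(zI)$, so $\arg W$ increases from $0$ to $\pi$. For $0\le\lambda\le kz_0$, the distance from $-1$ to $\chi_e(\lambda)$ is therefore at least $\sin\arg W(z_0)$. As $\psi(6)>0.91$ and $\psi(16)>0.0269$, this exceeds $0.4$ for $z_0=\sqrt6$ and $0.016$ for $z_0=4$. If $\sqrt6k\le\lambda\le1/2$, (\ref{E2}) gives $\re\chi_e\le-4$. Hence
\begin{equation}
|1+\chi_e(\lambda)|>0.4\quad(0\le\lambda\le\tfrac12),\qquad
|1+\chi_e(\lambda)|>0.016\quad(0\le\lambda\le4k).
\label{E3}
\end{equation}

Our last bound balances the reactive part of the response against the dissipative part:
\begin{equation}
z_1^2R(z)+\frac45\,\frac{I(z)}{I(z_1)}\ge-1\qquad\text{for all } z\ge0,\ z_1>0 .
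\label{E4}
\end{equation}
It is evident when $R\ge0$, so let $g>0$. Replacing $2n-1$ by $3$ for $n\ge2$ in (\ref{series}) gives $g\le(u/3)[1-(4-u)\rme^{-u/2}]$. Hence $u>3/2$, and $g\le u/3$ if $u\le4$. Put $\varrho=z_1^2/u$ and $\beta=(u-1)/2$. Since $\ln\varrho\le\varrho-1$, we have $I(z)/I(z_1)\ge\rme^{\beta(\varrho-1)}$. It is therefore enough that
\begin{equation}
\Phi\equiv\max_\varrho\,(g\varrho-1)\rme^{-\beta(\varrho-1)}=\frac g\beta\,\rme^{\beta(1-1/g)-1}\le\frac45 .
\end{equation}
As $\Phi$ increases with $g$, we may insert upper bounds for $g$.
\begin{itemize}
\item With $g=u/3$, we get $\Phi\le2/\rme$ for $3/2\le u\le3$, and $\Phi\le\rme^{-5/8}$ for $3\le u\le4$.
\item With $g=5/3$, $\Phi$ is convex on $4\le u\le19/2$. Its end values are $\frac{10}{9}\rme^{-0.4}<0.75$ and $\frac{20}{51}\rme^{0.7}<0.79$.
\item With $g=1+\kappa/u$ and $\kappa=19/3$, $\Phi$ decreases from the latter value for $u\ge19/2$. Indeed, the derivative of the exponent is $\kappa(\kappa+1)/[2(u+\kappa)^2]\le\kappa/[8(u-1)]$, while that of $\ln(g/\beta)$ is less than $-1/(u-1)$.
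\end{itemize}
This proves (\ref{E4}).

\section{Collective Modes}

Let $\omega\ge2\omega_p$. At zero amplitude $\epsilon$ is diagonal, with entries $1+\chi_e(\lambda_m)+\chi_i(\lambda_m)$. For Maxwellians at rest these have no zeros with $\im\Omega\ge0$ \cite{penrose}. As the amplitude is raised, $\det\epsilon$ varies continuously. By the argument principle, the number of its zeros per period in the upper half-plane can change only when a zero lies on the real axis. To prove stability it is thus enough to exclude real zeros at every amplitude.

Suppose that $\epsilon(\Omega)x=0$ with $0\le\Omega\le\omega$ and $\|x\|=1$. Put $y=Ux$ and $P_m=1+\chi_e(\lambda_m)$. From $\langle x,\epsilon x\rangle=0$ and $(1+X_e)x=-U^\dagger X_iy$ we obtain
\begin{gather}
1+\sum_m\chi_e(\lambda_m)|x_m|^2+\sum_m\chi_i(\lambda_m)|y_m|^2=0,\label{bal}\\
\Big(\sum_m|P_mx_m|^2\Big)^{1/2}\le\|X_i\|\le\frac{9\mu}{4\min(\Omega,\Lambda)^2}.\label{norm}
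\end{gather}
The amplitude does not appear in these relations.

We also define the antiunitary map $(\mathcal Kx)_m=(-1)^mx^*_{-1-m}$. By (\ref{b}) it commutes with $U$, and so $\mathcal K\epsilon(\Omega)=\epsilon(\Lambda)\mathcal K$. It turns a mode at $\Omega$ into a mode at $\Lambda$, exchanging $|x_0|$ and $|x_{-1}|$. We therefore need to consider only the following three ranges.

\textit{Ion frequencies, $0\le\Omega\le3\sqrt\mu$.} From (\ref{bal}) and $|W|\le1$ we have $k^2\le1+\tau$. Suppose that $\Lambda^2\ge\tau+5/2$, so that $z_1=\Lambda/k>1$. We introduce the real-linear functional
\begin{equation}
\ell(\zeta)=\Lambda^2\re\zeta+\frac45\,\frac{\im\zeta}{\eta},\qquad
\eta=\im\chi_e(\Lambda)=\frac{I(z_1)}{k^2}.
\label{ell}
\end{equation}
For $m\ge0$, (\ref{E4}) gives $\ell(\chi_e(\lambda_m))\ge-1$ and $\ell(\chi_i(\lambda_m))\ge-\tau$. For $m<0$, the argument of $W$ has modulus at least $z_1$ for electrons and $2z_1$ for ions. Then (\ref{E1}) and the decrease of $I$ give
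\begin{equation}
\ell(\chi_e(\lambda_m))\ge-\frac53-\frac45=-\frac{37}{15},\qquad
\ell(\chi_i(\lambda_m))\ge-\tau\left(\frac5{12}+\frac85\rme^{-3/2}\right)>-\tau .
\end{equation}
Applying $\ell$ to (\ref{bal}), we get $0\ge\Lambda^2-37/15-\tau>0$, a contradiction. A real mode in this range therefore requires
\begin{equation}
k^2\le1+\tau,\qquad\Lambda^2<\tau+5/2 ,
\label{nec}
\end{equation}
and the second inequality is incompatible with (\ref{A}).

\textit{Intermediate frequencies, $3\sqrt\mu<\Omega<1/2$.} The right side of (\ref{norm}) is less than $1/4$. But $|P_0|>0.4$ by (\ref{E3}). For $m\ne0$ we have $|\lambda_m|>3/2$, and (\ref{E1}) gives $|P_m|\ge7/27>1/4$. There is no real mode in this range.

\textit{Plasmon frequencies, $1/2\le\Omega\le\omega-1/2$.} Applying $\mathcal K$ if necessary, we take $|x_0|\ge|x_{-1}|$. The right side of (\ref{norm}) is at most $0.009$. For $m\ne0,-1$ we have $|\lambda_m|>5/2$ and $|P_m|\ge11/15$. Hence
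\begin{equation}
\sigma\equiv\sum_{m\ne0,-1}|x_m|^2<2\times10^{-4},\qquad|x_0|>0.7,\qquad|P_0|<0.013 .
\end{equation}
By (\ref{E3}), $\Omega>4k$. Then (\ref{E2}) gives $\Omega^2\le(1+19/48)/0.987$, so that
\begin{equation}
\Omega<1.2,\qquad k<0.3,\qquad\Lambda>0.8 .
\label{loc}
\end{equation}
In particular $u>6$, for both species, at all frequencies $|\lambda|\ge\min(\Omega,\Lambda)$.

The sideband $m=-1$ has negative frequency and feeds the wave. When $\omega$ is close to $2\omega_p$ it is also nearly resonant, so (\ref{norm}) does not control it. We use instead $\langle\mathcal Kx,\epsilon x\rangle=0$, in analogy with Kramers degeneracy ($\mathcal K^2=-1$). Pairing the indices $m$ and $-1-m$, we obtain the exact identity
\begin{gather}
\sum_{m\ge0}(-1)^m\left(x_mx_{-1-m}\,\Delta_{e,m}+y_my_{-1-m}\,\Delta_{i,m}\right)=0,\label{kram}\\
\Delta_{s,m}=\chi_s(\Omega+m\omega)-\chi_s(\Lambda+m\omega)^* .\nonumber
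\end{gather}
Since $\partial_\lambda\re\chi_s=\omega_s^2z^3R'(z)/\lambda^3$, integrating (\ref{E2}) between $\Lambda$ and $\Omega$ gives $|\re\Delta_{s,m}|\le\frac{32}{9}\omega_s^2|\re\Delta_{e,0}|$. Since $\psi$ is decreasing here, $0<\im\Delta_{s,m}\le\omega_s^2\im\Delta_{e,0}$. Thus $|\Delta_{s,m}|\le4\omega_s^2|\Delta_{e,0}|$. We divide (\ref{kram}) by $\Delta_{e,0}\ne0$ and find $|x_0x_{-1}|\le2(\sigma+\mu)$, that is,
\begin{equation}
p\equiv|x_{-1}|^2<1.2\times10^{-5},
\label{p}
\end{equation}
however small the detuning may be.

Next we compare the absorption at $\Lambda$ and at $\Omega$. If $\Lambda\ge\Omega$, then $\im\chi_e(\Lambda)\le\im\chi_e(\Omega)$. Otherwise let $d=\Omega^2-\Lambda^2>0$. From $\Omega+\Lambda=\omega\ge2\omega_p$ we have
\begin{equation}
\Omega^2=\tfrac12(\Omega^2+\Lambda^2)+\tfrac12d\ge1+\mu+\tfrac12d .
\label{low}
\end{equation}
Put $G(\lambda)=\lambda^{-2}+\frac{19}{3}k^2\lambda^{-4}$. As $|\lambda_m|\ge\Omega$ for $m\ne-1$, the real part of (\ref{bal}) gives $1\le(1-p)G(\Omega)+(p+\mu)G(\Lambda)$. Multiplying by $\Omega^2>1$ and using (\ref{loc}) and (\ref{p}),
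\begin{align}
\Omega^2&\le1+\mu+\frac{p+\mu}{\Lambda^2}\,d+\frac{19}3k^2\left[\frac{1-p}{\Omega^2}+\frac{(p+\mu)\Omega^2}{\Lambda^4}\right]\nonumber\\
&\le1+\mu+0.002\,d+6.4\,k^2 .
\end{align}
Comparison with (\ref{low}) yields $d/2k^2<6.5$. In both cases, therefore,
\begin{equation}
\im\chi_e(\Lambda)\le\rme^{6.5}\im\chi_e(\Omega)<700\im\chi_e(\Omega).
\end{equation}
For the ions, with $u=\Lambda^2/k^2>6$,
\begin{equation}
\frac{\im\chi_i(\Lambda)}{\im\chi_e(\Lambda)}\le\mu\,\frac{\psi(4u)}{\psi(u)}=8\mu\,\rme^{-3u/2}<10^{-6}.
\end{equation}
In the imaginary part of (\ref{bal}), only the terms with $m<0$ are negative. Dividing by $\im\chi_e(\Omega)$, we arrive at
\begin{equation}
0.49<|x_0|^2\le700\,(p+10^{-6})+\sigma<0.01,
\end{equation}
which is impossible.

No real mode exists in any of the three ranges, and (A) is proved. In the last two ranges we used only $\omega\ge2\omega_p$.

\section{Landau Term}

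We now take a monochromatic field and construct growing modes as $k\to0$. In this limit $\chi_s(\lambda)\to-\omega_s^2/\lambda^2$, uniformly for $|\im\lambda|\le|\re\lambda|/2$ with $\lambda$ bounded away from zero. The growth rates are exponentially small, so we need the usual Landau formula with a relative error.

Let $D_k$ be analytic in a disc centered at a real point $\bar\Omega$, and converge uniformly to $D_0$, with $D_0(\bar\Omega)=0$ and $D_0'(\bar\Omega)>0$. Suppose that $\re D_k(\Omega_k)=0$ at real points $\Omega_k\to\bar\Omega$. By Hurwitz's theorem, $D_k$ has a zero $\tilde\Omega_k\to\bar\Omega$. The derivatives also converge, so $D_k(\Omega_k)=(\Omega_k-\tilde\Omega_k)[D_0'(\bar\Omega)+o(1)]$. The left side is purely imaginary, whence
\begin{equation}
\gamma\equiv\im\tilde\Omega_k=-\frac{\im D_k(\Omega_k)}{D_0'(\bar\Omega)}\,[1+o(1)] .
\label{landau}
\end{equation}

\textit{Plasmons.} Let $\omega_p<\omega<2\omega_p$. We fix the field, and a direction of $\mathbf q$ for which $a\ne0$. Then $a$ is proportional to $k$. At $\Omega=\omega_p$ we have $0<\Lambda<\omega_p$, and $|\lambda_m|>\omega_p$ for $m\ne0,-1$. For small $k$, the block $\epsilon_{\perp\perp}$ formed by the indices $m\ne0$ therefore has a uniformly bounded inverse in a fixed disc around $\omega_p$. We take $x_0=1$ and $x_\perp=-\epsilon_{\perp\perp}^{-1}\epsilon_{\perp0}$. The modes in the disc are the zeros of
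\begin{equation}
D_k=(\epsilon x)_0=\langle x,\epsilon x\rangle\ \longrightarrow\ 1-\omega_p^2/\Omega^2 .
\end{equation}
The limit changes sign at $\omega_p$, so $\re D_k$ vanishes at some real $\Omega_k\to\omega_p$.

Expanding $U$ in $a$ gives $\epsilon_{-1,0}=(a/2)[\chi_i(\Omega)-\chi_i(-\Lambda)]+O(a^2)$. At $\Omega_k$ it follows that
\begin{equation}
|x_{-1}|=\frac{a\mu}2\,\frac{\Lambda^{-2}-\omega_p^{-2}}{\omega_p^2\Lambda^{-2}-1}\,[1+o(1)]=\frac{a\mu}{2\omega_p^2}\,[1+o(1)] .
\end{equation}
With $y=Ux$, we have $\im D_k=\sum_m[\im\chi_e(\lambda_m)|x_m|^2+\im\chi_i(\lambda_m)|y_m|^2]$. The electron term with $m=-1$ is $-\eta|x_{-1}|^2$, of order $k^2\eta$, with $\eta$ as in (\ref{ell}). The other terms together are exponentially smaller than $\eta$, because their arguments of $W$ exceed $\Lambda/k$ in modulus by at least a fixed factor greater than one. Equation (\ref{landau}) gives
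\begin{equation}
\gamma=\sqrt{\frac\pi2}\,\frac{a^2\mu^2}{8\omega_p^3}\,\frac{\omega-\Omega_k}{k^3}\,
\exp\left[-\frac{(\omega-\Omega_k)^2}{2k^2}\right][1+o(1)]>0 .
\end{equation}
This proves (B).

\textit{Ion waves.} Let $\omega\ge2$ and $0\le\Omega\le0.1$, with $k$ arbitrary for the moment. Then $\Lambda\ge1.9$, and $|P_m|>0.4$ for all $m$, by (\ref{E1}) and (\ref{E3}). Let $X_i^\perp$ be $X_i$ with its entry $m=0$ set to zero, so that $\|X_i^\perp\|\le9\mu/4\Lambda^2$. We write
\begin{equation}
\epsilon=B+\chi_i(\Omega)\,cc^\dagger,\qquad B=1+X_e+U^\dagger X_i^\perp U,\qquad c_m=J_{-m}(a).
\end{equation}
Here $\|c\|=1$ and $\|B^{-1}\|<3$. We now set $x=B^{-1}c$, $y=Ux$ and $r=-U^\dagger X_i^\perp y$, so that
\begin{equation}
x_m=\frac{c_m+r_m}{P_m},\qquad\|r\|\le\frac{7\mu}{\Lambda^2}<2\mu .
\label{xr}
\end{equation}
The modes are exactly the zeros of
\begin{equation}
D_k=-\frac1{\chi_i(\Omega)}-S,\qquad S=\langle c,x\rangle=\sum_m\frac{c_m(c_m+r_m)}{P_m}.
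\label{D}
\end{equation}
Since $S^*=\langle x,Bx\rangle$, we also have
\begin{equation}
\im D_k=\frac{\im\chi_i(\Omega)}{|\chi_i(\Omega)|^2}+\sum_m\im\chi_e(\lambda_m)|x_m|^2+\sum_{m\ne0}\im\chi_i(\lambda_m)|y_m|^2 .
\label{imD}
\end{equation}

We choose the amplitude so as to remove the electron damping in the term $m=0$. Consider the rectangle $1/2\le\Omega^2/\mu\le2$, $2.3\le a\le2.5$, at fixed $\mu$, $\tau$ and $\omega$. On it $J_0^2<0.004$ and $J_1>0.49$. In the limit $k\to0$, $|1/P_0|<0.003$ and $1\le1/P_m\le1.4$ for $m\ne0$. Thus $0.9<S<1.5$ and $D_0=\Omega^2/\mu-S$ in that limit.

For small $k$, $\re D_k$ therefore has opposite signs on the two edges of constant $\Omega$. Likewise $\re(c_0+r_0)$ has opposite signs on the two edges of constant $a$, because $J_0(2.3)>0.05$ and $J_0(2.5)<-0.04$. By the Poincar\'e-Miranda theorem \cite{miranda}, two continuous functions with this property have a common zero $(\Omega_k,a_k)$. We evaluate all quantities there, along a sequence $k\to0$ for which $(\Omega_k,a_k)\to(\bar\Omega,\bar a)$.

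The matrix $U$ and the vector $c$ are real, and $|\im\chi_s(\lambda_m)|\le\eta$ for $m\ne0$. The definition of $r$ gives $\|\im r\|\le\mu\|\im x\|+O(\eta)$. Equation (\ref{xr}) gives $|x_0|\le3|\im r_0|$ and $\|\im x\|\le3\|\im r\|+O(\eta)$. Together these imply $x_0=O(\eta)$, so the electron term with $m=0$ in (\ref{imD}) is $O(\eta^2)$.

In the limit, $c_0=-r_0$ and $1/P_{-1}\ge1+\Lambda^{-2}$. The limiting value of $S$ thus satisfies
\begin{equation}
\bar S=\bar\Omega^2/\mu\ge1+J_1^2(\bar a)/\Lambda^2-2\|r\|>1 .
\end{equation}
Moreover $D_0'=2\bar\Omega/\mu+x^{\mathrm T}(\partial_\Omega B)x>0$. Indeed, the first term exceeds $40$, and the second has modulus at most $18(1+\mu)/\Lambda^3<3$.

Suppose now that
\begin{equation}
\omega^2\le\tau\bar S .
\label{crit}
\end{equation}
Then $\bar\Omega/\nu=(\tau\bar S)^{1/2}\ge\omega>\omega-\bar\Omega$, and so $\im\chi_i(\Omega_k)=o(\eta)$. Every term of (\ref{imD}) other than the electron term with $m=-1$ is now $o(\eta)$, and so is their sum. Hence $\im D_k=-\eta\,[\,|x_{-1}|^2+o(1)]$, where $x_{-1}$ has a nonzero limit by (\ref{xr}). By (\ref{landau}) the mode grows for small $k$.

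The value $a_k$ can always be produced by a suitable amplitude. As $\bar S>1$, the plasma is unstable in some field whenever $2\le\omega\le\sqrt\tau$. Together with (B), this proves (C).

\section{Critical Frequency}

We finally let $\mu\to0$ at fixed $\tau$. The function $\omega^2/S_*(\omega)$ increases to infinity for $\omega\ge2$. Its initial value follows from the addition theorem $J_0(2a\sin\phi)=\sum_mJ_m^2(a)\cos2m\phi$ and Sonine's integral \cite{watson}:
\begin{equation}
\sum_m\frac{J_m^2(a)}{1-4m^2}=\int_0^{\pi/2}J_0(2a\sin\phi)\sin\phi\,\rmd\phi=\frac{\sin2a}{2a}.
\end{equation}
Setting $a=j$ gives $4/S_*(2)=\tau_*$.

In the construction of section V, $|J_0(\bar a)|\le2\mu$. Hence $\bar a\to j$ and $\bar S\to S_*(\omega)$ as $\mu\to0$. By (\ref{crit}), every fixed $\omega\ge2$ with $\omega^2<\tau S_*(\omega)$ admits an instability for small $\mu$.

Conversely, fix $\omega_0\ge2$ with $\omega_0^2>\tau S_*(\omega_0)$. We show that, for small $\mu$, the plasma is stable in every monochromatic field with $\omega\ge\max(\omega_0,2\omega_p)$. If not, section IV provides a sequence $\mu\to0$ with real modes $0\le\Omega\le3\sqrt\mu$ that satisfy (\ref{nec}). Along a subsequence, $\omega\to\bar\omega\ge\omega_0$ and $k\to\bar k$, both finite, and $a$ has a finite or infinite limit. At these modes $D_k=0$ in (\ref{D}).

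Suppose that $\bar k>0$. Then the $P_m$ are bounded, eventually $\re P_m>1/2$, and $P_{-m}-P_m^*\to0$ uniformly in $m$. Since $c_m^2=c_{-m}^2$, every limit point of $S$ is real and positive. Along a subsequence, $W(\Omega/\nu k)=-k^2/\tau S$ thus tends to a negative real number. This is impossible, because $I(z)$ tends to zero only for $z\to0$ or $z\to\infty$, where $W$ tends to $1$ or $0$. Therefore $\bar k=0$.

We claim next that $\Omega>\nu\Lambda$ once $k$ is small. Otherwise both $\Omega/k$ and $\Omega/\nu k$ are at most $z_1=\Lambda/k$. For $z\le z_1$, the decrease of $R/I$ and (\ref{E1}) give $z_1^2R(z)+\frac53I(z)/I(z_1)\ge0$. Replace $4/5$ by $5/3$ in (\ref{ell}). Then $\ell(\chi_s(\Omega))\ge0$, while $\ell(\chi_s(\lambda_m))\ge-\frac{10}3\omega_s^2$ for $m\ne0$. Equation (\ref{bal}) would give $\Lambda^2\le\frac{10}3(1+\mu)$, contrary to $\Lambda\ge1.9$.

It follows that $\Omega/\nu k\to\infty$, and so $S=-1/\chi_i(\Omega)=(\Omega^2/\mu)[1+o(1)]$. As $\Omega^2/\mu>\Lambda^2/\tau$, we obtain
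\begin{equation}
\liminf|S|\ge\bar\omega^2/\tau,\qquad\mu=O(\Omega^2).
\label{Slow}
\end{equation}

We now show that $J_0(a)\to0$. Let $L=\im\chi_e/|1+\chi_e|^2$, an odd function of frequency. From $\im D_k=0$ and (\ref{xr}),
\begin{equation}
L(\Omega)|c_0+r_0|^2\le-\sum_{m\ne0}L(\lambda_m)|c_m+r_m|^2+9\mu\eta .
\label{loss}
\end{equation}
For small $k$ and $|\lambda|\ge1.9$, the Gaussian factor in (\ref{series}) makes $|L(\lambda)|$, $|L'(\lambda)|$ and $\eta$ smaller than $\rme^{-1/k^2}$. Pairing $m$ with $-m$, we write the right side of (\ref{loss}) as
\begin{equation}
\sum_{m\ge1}J_m^2(a)\,[L(m\omega-\Omega)-L(m\omega+\Omega)]+O(\mu\rme^{-1/k^2})=O(\Omega\,\rme^{-1/k^2}).
\end{equation}
On the left side, $|1+\chi_e|\le2/k^2$ gives $L(\Omega)\ge\frac14k\Omega\,\rme^{-\Omega^2/2k^2}$. The factor $\Omega$ cancels, and $c_0+r_0\to0$. Thus $J_0(a)\to0$, and (\ref{D}) reduces to
\begin{equation}
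S=1+\sum_{m\ne0}\frac{J_m^2(a)}{m^2\bar\omega^2-1}+o(1).
\end{equation}

Either $a\to\infty$, and the sum tends to zero, or $a$ tends to a zero of $J_0$. At the first zero, $(\bar\omega^2-1)$ times the sum is at least $2J_1^2(j)>0.53$. At the second zero $J_1^2<0.12$, and the same holds at all later zeros because $J_0^2+J_1^2$ decreases. There the same product is at most $2J_1^2+(1-2J_1^2)/4<0.43$. The first zero thus gives the largest value, and $\limsup|S|\le S_*(\bar\omega)$. With (\ref{Slow}) we get $\bar\omega^2\le\tau S_*(\bar\omega)$, which contradicts the choice of $\omega_0$.

For $\tau<\tau_*$ we may take $\omega_0=2$, and (B) then gives $\omega_c=2\omega_p$ for small $\mu$. For $\tau\ge\tau_*$ we may take any $\omega_0>\omega_*$, so $\limsup\omega_c\le\omega_*$. The instability found above, or (B) when $\tau=\tau_*$, gives $\liminf\omega_c\ge\omega_*$. This proves (D).

\section{Conclusion}

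An isothermal hydrogen plasma that is transparent to a monochromatic dipole field is stable if and only if $\omega\ge2\omega_p$, that is, at or below one quarter of the critical density. The criterion is the same for every nonzero amplitude. When the electrons are hot enough, ion waves set the threshold instead, at amplitudes for which a zero of $J_0$ suppresses their damping by electrons. For $\tau>1.1$ and a given mass ratio we have the bounds (A) and (C), whereas the exact values in (D) require small $\mu$, for which we have no explicit estimate.

These statements concern the linear, collisionless and nonrelativistic electrostatic model. The damping is not uniform in $\mathbf q$. The growth rates constructed in section V are exponentially small in $1/k^2$, so weak collisions can be expected to introduce an amplitude threshold. Raman scattering, Brillouin scattering and two-plasmon decay involve transverse perturbations or the finite wave number of the radiation, and lie outside the model.

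\end{document}
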